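\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[toc,page]{appendix}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\expit}{\operatorname{expit}}
\newcommand{\logit}{\operatorname{logit}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\indep}{\perp\!\!\!\perp}
\newcommand{\cM}{\mathcal{M}}

\title{Optimal estimation of the balanced estimand for rescue treatment,\\ with many switching times and without positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
The balanced estimand compares the arms of a trial when every patient is rescued as he or she would have been under control. Michiels, Sotto, Vandebosch and Vansteelandt identified it using a dilution factor $\rho$, and gave a weighting estimator for one switching time and parametric switching models. We allow any number of switching times, nonparametric switching models, and switching probabilities that equal or approach 0 or 1. We derive the efficient influence function and propose an augmented estimator with a data-driven trimming rule. For every $\rho\in(0,1]$ its error is of order at most
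\[
n^{-\min(\rho,1/2)}+h^{2\rho}+h\epsilon^{(2\rho-1)_+}+\delta^2+\delta\epsilon,
\]
where $h$, $\delta$ and $\epsilon$ are the errors of the fitted switching probabilities, between-arm shifts and outcome regressions. We prove that this rate is minimax optimal. Uniformly efficient estimation is possible if and only if $\rho>1/2$ and the last four terms are $o(n^{-1/2})$.

\medskip
\noindent\emph{Keywords}: Intercurrent events, Treatment switching, Post-treatment confounding, Positivity, Semiparametric efficiency, Minimax rate

\section{Introduction}

The ICH E9(R1) addendum (International Council for Harmonisation, 2019 \cite{ich}) asks trialists to state how their estimand treats events such as the start of rescue medication. An intention-to-treat contrast mixes the effect of the randomised drug with that of rescue. A contrast with rescue withheld requires extrapolation to patients who are almost always rescued. Michiels et al.\ (2021 \cite{michiels}) proposed a middle course, the `balanced estimand', in which each patient's rescue is fixed at what it would have been under control. This is a natural direct effect (Robins and Greenland, 1992 \cite{rg}) with disease severity as a post-treatment confounder. They identified it by assuming that severity under active treatment predicts switching under control with a coefficient diluted by a factor $\rho$. Their main result is that an inverse probability weighting (IPW) estimator is then consistent and asymptotically linear, provided that there is one switching time and two logistic models are correct. They observed that single weights can dominate this estimator. They left open both an efficient doubly robust estimator and the extension to several switching times.

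In this paper, we solve these two problems and determine how accurately the balanced estimand can be estimated. We impose no positivity condition on switching, and our constants do not depend on the number of visits when the total switching hazard is bounded. The dilution factor turns out to govern the difficulty of the problem. A root-$n$ rate is attainable exactly when $\rho\ge1/2$, and the best rate is $n^{-\rho}$ otherwise. The range $[0.8,1]$ recommended in \cite{michiels} thus lies on the favourable side of a sharp threshold. We also find the exact accuracy that the nuisance estimates must have, which depends on $\rho$ as well.

An alternative to the dilution model is to bound the natural direct effect (Miles et al., 2017 \cite{miles}; Levis and Bonvini, 2026 \cite{levis}), or to bound the effect with rescue withheld (Tamano, 2026 \cite{tamano}). The functionals closest to ours are incremental effects (Kennedy, 2019 \cite{kennedy}), which multiply the odds of treatment by a known constant and need no positivity. Rescaled treatment probabilities or intensities have also been calibrated to a marginal target (Sarvet et al., 2020 \cite{sarvet}; Rytgaard and van der Laan, 2025 \cite{rytgaard}). Here the odds are in addition raised to the power $\rho$, and one function of the baseline covariates is calibrated at each visit. For $\rho<1$ the weights are unbounded and the functional is not smooth in the switching probabilities, so the usual second-order analysis does not apply. Trimming under weak overlap has been studied for average treatment effects under tail conditions on the propensity score (Ma and Wang, 2020 \cite{mawang}; Dorn, 2025 \cite{dorn}). We need no such condition. Our notion of optimality is the structure-agnostic one of Balakrishnan et al.\ (2023 \cite{bkw}); see also Jin and Syrgkanis (2024 \cite{jin}).

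\section{Setting}

Each of $n$ independent and identically distributed patients has baseline covariates $C$ and is randomised to active treatment ($R=1$) with known probability $\pi(C)\in(0,1)$. At visits $k=1,\dots,K$, covariates $L_k$ are recorded and rescue may then be started. Let $T\in\{1,\dots,K,\infty\}$ be the visit at which it is started, with $T=\infty$ for patients who never switch. Put $H_k=(C,L_1,\dots,L_k)$, $H_\infty=H_K$, $I_k=\ind(T\ge k)$ and $S_k=\ind(T=k)$. We observe $(R,H_T,T,Y)$, where $Y$ is an uncensored final outcome. The covariates may have any dimension.

Let $T^r$ be the switching time under assignment $r$, and $Y^0$ the outcome under control. Let $H^1_k$ be the history under active treatment with rescue withheld before visit $k$, and $Y^{1t}$ the outcome under active treatment with rescue started at $t$. The balanced estimand is
\[
\mu=E\big(Y^{1T^0}-Y^0\big).
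\]
For $K=1$ this is the estimand of \cite{michiels}. The version that fixes rescue at $T^1$ is obtained by relabelling the arms.

\section{Identification}\label{sec:id}

Define the two switching hazards, both as functions of the history under active treatment:
\[
p_k=P(T^1=k\mid T^1\ge k,H^1_k),\qquad g_k=P(T^0=k\mid T^0\ge k,H^1_k).
\]
We make the following assumptions.
\begin{enumerate}
\item[(A1)] Consistency holds, and $R$ is independent of all potential variables given $C$.
\item[(A2)] $\ind(T^r=k)\indep (H^1_t,Y^{1t})\mid H^1_k,\,T^r\ge k$, for $r=0,1$ and all $k\le t$.
\item[(A3)] For a given $\rho\in(0,1]$, given functions $q_k$ and unknown functions $\lambda_k$,
\[
g_k=\expit\{\lambda_k(C)+q_k(H^1_k)+\rho\logit p_k\},
\]
with $g_k=p_k$ where $p_k\in\{0,1\}$.
\end{enumerate}
For $K=1$, (A2) consists of the ignorability and cross-world assumptions of \cite{michiels}. Their dilution model is (A3) with $q_1=0$, $\logit p_1$ linear and $\lambda_1$ linear. The more general exponential tilt in their appendix is (A3) with $\rho=1$.

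Let $P_1$ be the law of $(H^1_{T^1},T^1,Y^{1T^1})$ and $P_0$ the law of $(C,T^0,Y^0)$. By (A1), these are the observed laws in the two arms, standardised to the marginal law of $C$. Let $Q$ be the law of $(H^1_{T^0},T^0,Y^{1T^0})$. We regard $P_1$ and $Q$ as laws for $(H_T,T,Y)$, and write $E_1$, $E_0$ and $E_Q$ for the expectations. With $p_k(1)=p_k$, $p_k(0)=1-p_k$ and likewise for $g_k$, define
\[
W_0=1,\qquad W_k=\prod_{j\le\min(k,T)}\frac{g_j(S_j)}{p_j(S_j)},\qquad W=W_K .
\]

\begin{theorem}\label{thm:id}
(a) Under (A1)--(A3), $dQ/dP_1=W$, so that $\mu=E_1(WY)-E_0(Y)$. The hazards $g_1,\dots,g_K$ are determined successively from the observed law by
\begin{equation}\label{eq:cal}
E_1(I_kW_{k-1}g_k\mid C)=P_0(T=k\mid C).
\end{equation}
(b) Every observed law with $0<p_k<1$ for all $k$ and $P_0(T=t\mid C)>0$ for all $t$ is compatible with (A1)--(A3), whatever $\rho$ and $q_1,\dots,q_K$.
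\end{theorem}

The proof is in appendix \ref{app:id}. By (b), $\rho$ remains a pure sensitivity parameter when there are several visits.

For estimation, fix $M\ge2$ and known numbers $\nu_k\in(0,1]$ with $\sum_k\nu_k\le M$. Put $\nu_\infty=1$ and $\bar\nu=1+\sum_{k\le K}\nu_k$. Let $\cM$ be the class of laws that satisfy (A1)--(A3) and
\begin{equation}\label{eq:class}
\begin{gathered}
p_k\le\nu_k,\qquad |\lambda_k-(1-\rho)\log\nu_k|\le M,\qquad |q_k|\le M,\\
1/M\le\pi\le1-1/M,\qquad E(|Y|^3\mid R,H_T,T)\le M .
\end{gathered}
\end{equation}
For a fixed number of visits one takes $\nu_k=1$, and $p_k$ is then \emph{completely unrestricted}. Smaller $\nu_k$ accommodate fine time grids, such as daily records.

The bound on $\lambda_k$ limits the imbalance between the arms, and it cannot be dropped. Take $K=1$, no covariates, $p_1=n^{-2}$ and $g_1=1/2$. Changing the outcome of active switchers from 0 to 1 moves $\mu$ by $1/2$, but moves the law of the sample by at most $1/n$ in total variation. The same argument with $1-p_1=n^{-2}$ and $\lambda_1=0$ shows that the mean outcome with rescue withheld has no uniformly consistent estimator even within $\cM$ (with $\nu_1=1$).

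\section{Trimmed augmented IPW estimator}\label{sec:est}

\subsection{Efficient influence function}

The switching time has the same law given $C$ under $Q$ and $P_0$. We may therefore subtract any function $b_T(C)$ from the outcome in both arms without changing $\mu$. We choose it to remove the first-order effect of errors in the $\lambda_k$. Let $v_k=g_k(1-g_k)$ and $b_\infty=0$, and define for $k=K,\dots,1$
\begin{equation}\label{eq:b}
\begin{aligned}
m_k(0)&=E_Q\{Y-b_T(C)\mid H_k,T>k\},\\
b_k(C)&=\frac{E_Q[I_kv_k\{E_1(Y\mid H_k,T=k)-m_k(0)\}\mid C]}{E_Q(I_kv_k\mid C)},\\
m_k(1)&=E_1(Y\mid H_k,T=k)-b_k(C),
\end{aligned}
\end{equation}
with $0/0=0$. Then $D_k=m_k(1)-m_k(0)$ satisfies
\begin{equation}\label{eq:orth}
E_Q(I_kv_kD_k\mid C)=0 .
\end{equation}
Further, let $\bar m_k=\sum_{s=0}^1g_k(s)m_k(s)$ and $z_k(s)=(1-\rho)m_k(s)+\rho\bar m_k$. Let $\xi_1=E_Q(Y-b_T\mid C)$ and $\xi_0=E_0(Y-b_T\mid C)$, and put
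\begin{align}
\psi&=W(Y-b_T)-\sum_{k=1}^KI_k\{W_kz_k(S_k)-W_{k-1}\bar m_k\},\label{eq:psi}\\
\phi&=\frac R\pi(\psi-\xi_1)-\frac{1-R}{1-\pi}(Y-b_T-\xi_0)+\xi_1-\xi_0 .\label{eq:phi}
\end{align}
For $\rho=1$ and $b=0$, $\psi$ is the uncentred influence function of an incremental effect \cite{kennedy}.

\begin{theorem}\label{thm:eif}
Let $\rho\ge1/2$. On $\cM$ we have $E\phi=\mu$, and $\sigma^2=\operatorname{var}(\phi)$ is bounded by a constant depending only on $\rho$ and $M$. If $E_Q(I_kv_k\mid C)>0$ almost surely for all $k$, then $\phi-\mu$ is the efficient influence function in the nonparametric model given by (A1)--(A3) and \eqref{eq:class}, with $\nu_k=1$ and $M$ unspecified.
\end{theorem}

The function $\phi$ has the double robustness asked for in \cite{michiels}. Suppose that $p_k$ and $\lambda_k$ are correct, and insert arbitrary bounded $\hat m_k,\hat b_k$. Each summand in \eqref{eq:psi} still has $P_1$-mean zero given $H_k$ and $T\ge k$. Hence \eqref{eq:phi} has mean $\mu$ if either $\pi$ is correct, or $\xi_1,\xi_0$ are the correct regressions of $Y-\hat b_T$ on $C$ under $Q$ and $P_0$.

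\subsection{Estimation}

We propose the following procedure.
\begin{enumerate}
\item On a separate sample, fit $p_k$, then $\lambda_k$ forwards from \eqref{eq:cal}, then $m_k$ and $b_k$ backwards from \eqref{eq:b}, and finally $\xi_0$ and $\xi_1$. Any methods may be used. Expectations under $Q$ are weighted expectations in the active arm, so no density for $L_k$ is needed. We call these fits the \emph{pilot}. We require $0\le\hat p_k\le\nu_k$, and that $\hat\lambda_k-(1-\rho)\log\nu_k$, $\hat m_k$, $\hat b_k$ and $\hat\xi_r$ be bounded in absolute value by a constant $M'\ge2$. The true functions are bounded in this way (lemma \ref{lem:w}).
\item For each active patient, compute the scaled fitted probability of the observed switching time,
\[
\hat d=\nu_T^{-1}\prod_{k\le\min(T,K)}\hat p_k(S_k).
\]
\item Order these values as $\hat d_{(1)}\le\hat d_{(2)}\le\cdots$. Let $J$ be the largest $j$ with $\hat d_{(j)}\le j/(8\bar\nu n)$, or $J=0$ if there is none. Flag the $J$ patients with the smallest values.
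\item Compute $\hat\phi_i$ by inserting the pilot in (A3), \eqref{eq:psi} and \eqref{eq:phi}. For flagged patients, set $\hat\psi-\hat\xi_1$ to zero.
\item Let $\hat\mu$ and $\hat\sigma^2$ be the sample mean and sample variance of $\hat\phi_1,\dots,\hat\phi_n$.
\end{enumerate}
Step 3 is the rule of Benjamini and Hochberg (1995 \cite{bh}), used here to find patients whose switching time is too surprising under the fitted model. It adapts the amount of trimming to the unknown quality of the pilot.

We treat the pilot as fixed. With cross-fitting (Chernozhukov et al., 2018 \cite{dml}), our results apply to each fold conditionally on the others. The errors of the pilot are measured by
\begin{align*}
h^2&=\sum_kE_1(I_kh_k^2),\qquad h_k^2=\sum_{s=0}^1\big\{\hat p_k(s)^{1/2}-p_k(s)^{1/2}\big\}^2,\\
\delta^2&=\sum_kE_Q\{I_kv_k(\hat\lambda_k-\lambda_k)^2\},\\
\epsilon^2&=\sum_kE_1\big[S_k\{\hat m_k(1)-m_k(1)\}^2+\nu_k\ind(T>k)\{\hat m_k(0)-m_k(0)\}^2\big]+E_0\{(\hat b_T-b_T)^2\}.
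\end{align*}
Thus $h$ is a Hellinger error, and the outcome regressions need only be accurate on average over decisions that are actually taken. With $0^0=1$, write
\[
B(h,\delta,\epsilon)=h^{2\rho}+h\epsilon^{(2\rho-1)_+}+\delta^2+\delta\epsilon .
\]

\begin{theorem}\label{thm:upper}
For every $\rho\in(0,1]$, every law in $\cM$, every pilot and every $n$,
\[
E|\hat\mu-\mu|\le A\big\{n^{-\min(\rho,1/2)}+B(h,\delta,\epsilon)\big\},
\]
where $A$ depends only on $\rho$, $M$ and $M'$. In particular, $A$ does not depend on $K$.
\end{theorem}

Theorems \ref{thm:eif} and \ref{thm:upper} are proved in appendix \ref{app:est}.

\section{Optimality}\label{sec:opt}

No term in theorem \ref{thm:upper} can be improved. The lower bounds hold in the dilution model without offsets, for any number of visits, and with binary outcomes. They are proved in appendix \ref{app:low}.

\begin{theorem}\label{thm:lower}
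Let $\rho\in(0,1]$, $q_k=0$ and $\nu_1=1$. Let $h,\delta,\epsilon\in[0,1]$, with $h+\epsilon\ge n^{-1/2}$ if $\rho<1/2$. There is a pilot such that
\[
\inf_{\tilde\mu}\ \sup\ E|\tilde\mu-\mu|\ge c\big\{n^{-\min(\rho,1/2)}+B(h,\delta,\epsilon)\big\}.
\]
The infimum is over all estimators, the supremum is over the laws in $\cM$ at which the errors of the pilot are at most $h,\delta,\epsilon$, and $c>0$ depends only on $\rho$ and $M$.
\end{theorem}

Taking $\epsilon=0$ shows that double robustness cannot be extended to the switching models. Exact knowledge of $\pi$, $m_k$ and $b_k$ still leaves a worst-case error of order $h^{2\rho}+\delta^2$.

We next turn to inference. Fix $h_n,\delta_n,\epsilon_n\to0$ with $\epsilon_n\ge n^{-1/2}$. Call a sequence of laws in $\cM$ and pilots \emph{admissible} if the errors are at most $h_n,\delta_n,\epsilon_n$ and $E(\hat\xi_r-\xi_r)^2\to0$ for $r=0,1$. Call an estimator $\tilde\mu$, a function of the data and the pilot, \emph{uniformly efficient} if along every admissible sequence
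\begin{equation}\label{eq:al}
\sqrt n(\tilde\mu-\mu)=n^{-1/2}\sum_{i=1}^n(\phi_i-\mu)+o_P(1).
\end{equation}

\begin{theorem}\label{thm:iff}
(a) If $\rho>1/2$ and $B(h_n,\delta_n,\epsilon_n)=o(n^{-1/2})$, then $\hat\mu$ is uniformly efficient. Along every admissible sequence with $\sigma$ bounded away from zero, $\sqrt n(\hat\mu-\mu)/\hat\sigma\to N(0,1)$ in distribution. The number of visits may grow with $n$.

(b) Let $q_k=0$ and $\nu_1=1$. If either condition in (a) fails, no estimator is uniformly efficient.
\end{theorem}

The condition on $h$ alone is $h=o(n^{-1/(4\rho)})$. This is the familiar $n^{-1/4}$ at $\rho=1$ and becomes $n^{-5/16}$ at $\rho=0.8$. Suppose the switching models are parametric, as in \cite{michiels}, with $h$ and $\delta$ of order $n^{-1/2}$. Then $\hat\mu$ is root-$n$ consistent for all $\rho\ge1/2$, however poor the other fits are. It satisfies \eqref{eq:al} for $\rho>1/2$ as soon as those fits are consistent, at any rate.

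\section{Discussion}

The balanced estimand was introduced to lessen extrapolation, and our results quantify this. On a class where the effect with rescue withheld cannot be estimated uniformly consistently, the balanced estimand can be estimated at rate $n^{-\min(\rho,1/2)}$ given sufficiently accurate nuisance fits. The reason is that its weight behaves like the inverse probability of the observed switching time raised to the power $1-\rho$. It therefore has a bounded moment of order $1/(1-\rho)$, whatever the switching mechanism.

Some limits should be kept in mind. Assumptions (A2) and (A3) are untestable, so the analysis should be repeated over a range of $\rho$. Our optimality statements use only the accuracy of the pilot. Further smoothness or parametric structure may allow faster rates or smaller variance, and we do not claim that $\hat\mu$ has smaller variance than the IPW estimator when both logistic models are correct. We have not studied finite-sample performance numerically. Finally, censored survival outcomes, also raised in \cite{michiels}, are not covered. They require a version of (A3) for patients who would die before rescue.

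\begin{thebibliography}{99}
\bibitem{bkw} S. Balakrishnan, E. H. Kennedy and L. Wasserman. The fundamental limits of structure-agnostic functional estimation. arXiv:2305.04116, 2023.
\bibitem{bh} Y. Benjamini and Y. Hochberg. Controlling the false discovery rate: a practical and powerful approach to multiple testing. \emph{J. R. Stat. Soc. B}, 57:289--300, 1995.
\bibitem{dml} V. Chernozhukov et al. Double/debiased machine learning for treatment and structural parameters. \emph{Econom. J.}, 21:C1--C68, 2018.
\bibitem{dorn} J. Dorn. How much weak overlap can doubly robust t-statistics handle? arXiv:2504.13273, 2025.
\bibitem{ich} International Council for Harmonisation. \emph{E9(R1) Addendum on estimands and sensitivity analysis in clinical trials}, 2019.
\bibitem{jin} J. Jin and V. Syrgkanis. Structure-agnostic optimality of doubly robust learning for treatment effect estimation. arXiv:2402.14264, 2024.
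\bibitem{kennedy} E. H. Kennedy. Nonparametric causal effects based on incremental propensity score interventions. \emph{J. Am. Stat. Assoc.}, 114:645--656, 2019.
\bibitem{levis} A. W. Levis and M. Bonvini. Sharp mediation analysis with recanting witnesses. arXiv:2612.15458, 2026.
\bibitem{mawang} X. Ma and J. Wang. Robust inference using inverse probability weighting. \emph{J. Am. Stat. Assoc.}, 115:1851--1860, 2020.
\bibitem{michiels} H. Michiels, C. Sotto, A. Vandebosch and S. Vansteelandt. A novel estimand to adjust for rescue treatment in randomized clinical trials. \emph{Stat. Med.}, 40, 2021. arXiv:2009.12052.
\bibitem{miles} C. H. Miles, P. Kanki, S. Meloni and E. J. Tchetgen Tchetgen. On partial identification of the natural indirect effect. \emph{J. Causal Inference}, 5, 2017.
\bibitem{rg} J. M. Robins and S. Greenland. Identifiability and exchangeability for direct and indirect effects. \emph{Epidemiology}, 3:143--155, 1992.
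\bibitem{rtlv} J. M. Robins, E. J. Tchetgen Tchetgen, L. Li and A. van der Vaart. Semiparametric minimax rates. \emph{Electron. J. Stat.}, 3:1305--1321, 2009.
\bibitem{rytgaard} H. C. W. Rytgaard and M. J. van der Laan. Causal inference for calibrated scaling interventions on time-to-event processes. arXiv:2510.16798, 2025.
\bibitem{sarvet} A. L. Sarvet, K. N. Wanis, J. Young, R. Hernandez-Alejandro, M. A. Hern\'an and M. J. Stensrud. Causal inference with limited resources: proportionally-representative interventions. arXiv:2002.11846, 2020.
\bibitem{tamano} S. Tamano. First-crossing reduction and inference for no-rescue effects under deterministic rescue. arXiv:2609.17495, 2026.
\end{thebibliography}

\begin{appendices}

\section{Identification}\label{app:id}

We prove theorem \ref{thm:id}. By (A2) and the chain rule,
\[
P(T^1=t\mid H^1_t,Y^{1t})=\prod_{k\le\min(t,K)}p_k\{\ind(t=k)\},
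\]
and the same holds for $T^0$ with $g_k$. By (A3), $g_k(s)$ vanishes exactly where $p_k(s)$ does. Hence $dQ/dP_1=W$. The factorisation also shows that $Q$ and $P_1$ share the law of $H_1$, the law of $L_{k+1}$ given $(H_k,T>k)$, and the law of $Y$ given $(H_T,T)$. Therefore
\begin{equation}\label{eq:com}
E_Q\{I_kf(H_k)\}=E_1\{I_kW_{k-1}f(H_k)\}.
\end{equation}
Both sides of \eqref{eq:cal} thus equal $P(T^0=k\mid C)$. Given $g_1,\dots,g_{k-1}$, the integrand in \eqref{eq:cal} is nondecreasing in $\lambda_k(C)$. Any two solutions therefore give the same $g_k$ almost surely on $\{T\ge k\}$. This proves (a).

For (b), suppose \eqref{eq:cal} has been solved before visit $k$. Its left side is continuous and strictly increasing in $\lambda_k(C)$. Its limits are $0$ and $E_1(I_kW_{k-1}\mid C)=P_0(T\ge k\mid C)$, and the right side lies strictly between them. So there is a unique solution, which is measurable by monotonicity.

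Now draw $C$. Draw the $L^1_k$ successively from the laws of $L_k$ given $(H_{k-1},T\ge k)$ under $P_1$, and each $Y^{1t}$ from the law of $Y$ given $(H_t,T=t)$. Given all of these, draw $T^1$ and $T^0$ independently with hazards $p_k$ and $g_k$. Draw the remaining control data from their observed law given $(C,T^0)$, and draw $R$ from $\pi(C)$. This law satisfies (A1)--(A3), and by \eqref{eq:cal} it reproduces the observed law. \qed

The last construction also shows that any choice of active-arm law, of $\lambda_k$, and of the control law given $(C,T)$ defines a law satisfying (A1)--(A3).

\section{Properties of the estimator}\label{app:est}

Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $\rho$, $M$ and $M'$. We omit the visit index when it is clear, and take bounded versions of all regressions. Put $\bar Y=1+|Y|$. Whenever $\bar Y^\gamma$ with $\gamma\le3$ multiplies a function of the variables $(R_i,H_{T_i},T_i)$, it can be integrated out using \eqref{eq:class}. We do this without comment.

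\subsection{Weights}

At visit $k$, let $\nu(1)=\nu_k$, $\nu(0)=1$ and $a(s)=p_k(s)/\nu(s)\in[0,1]$. Let $u_k=\prod_{j\le k}(1-p_j)$, and let $d$ be the true value of $\hat d$.

\begin{lemma}\label{lem:w}
\begin{enumerate}
\item[(a)] $g(s)\asymp\nu(s)a(s)^\rho\ge p(s)$ and $\prod_{j\le k}(1-g_j)\asymp u_k^\rho$. Moreover $W\asymp d^{\rho-1}$ and $1\lesssim W_k\lesssim W$.
\item[(b)] $E_1(1/d)\le\bar\nu$. Hence $P_1(d\le y)\le\bar\nu y$, $E_1W^\gamma\lesssim1$ for $0<\gamma\le\min\{3,1/(1-\rho)\}$, and $E_1(W\ind_F)\lesssim P_1(F)^\rho$ for every event $F$.
\item[(c)] The functions $b_k$, $m_k$ and $\xi_r$ are $O(1)$, and $|\psi|\lesssim\bar Yd^{\rho-1}$.
\end{enumerate}
Part (a) and the bound on $\psi$ hold also for any pilot, wherever $\hat d>0$.
\end{lemma}

\begin{proof}
(a) We have $g(1)=e^{\lambda+q}p^\rho/\Gamma$ and $g(0)=(1-p)^\rho/\Gamma$, where $\Gamma=e^{\lambda+q}p^\rho+(1-p)^\rho$ and $e^{\lambda+q}p^\rho\asymp\nu_ka(1)^\rho$. Thus $1-\nu_k\le\Gamma\le1+O(\nu_k)$. If $\nu_k>1/2$, then also $\Gamma\gtrsim p^\rho+(1-p)^\rho\ge1$. So $|\log\Gamma_k|\lesssim\nu_k$, and all partial products of the $\Gamma_k$ are $\asymp1$. It follows that $W_k\asymp u_k^{\rho-1}$ for $k<T$ and that $W\asymp d^{\rho-1}$. Finally, $d\le u_k\le1$ for $k<T$.

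(b) Given $H_K^1$, the event $T^1=t$ has probability $\nu_t$ times the value that $d$ takes on it. Summing over $t$ gives the first claim. The others follow from the Markov and H\"older inequalities.

(c) By (a), $Q(T=j\mid H_k,T>k)\lesssim\nu_j$ for $k<j\le K$. So \eqref{eq:b} gives $\|b_k\|_\infty\le A_0+A_0\sum_{k<j\le K}\nu_j\|b_j\|_\infty$ with $A_0\lesssim1$. Backward induction gives $\|b_k\|_\infty\le A_0e^{A_0M}$, and the bounds on $m_k$ and $\xi_r$ follow. Since $\bar m_k=\sum_sg_k(s)z_k(s)$ and $W_kp_k(S_k)=W_{k-1}g_k(S_k)$ when $I_k=1$,
\begin{equation}\label{eq:psi2}
\psi=W(Y-b_T)-\sum_kI_k\big\{W_k\,p_k(1-S_k)\,z_k(S_k)-W_{k-1}\,g_k(1-S_k)\,z_k(1-S_k)\big\}.
\end{equation}
The probabilities $p_k(1-S_k)$ and $g_k(1-S_k)$ of the decision not taken are $O(\nu_k)$ for $k<T$. Hence their sum over $k\le T$ is $O(1)$, and $|\psi|\lesssim\bar YW$.
\end{proof}

Write $\langle f\rangle=\sum_k\nu_kE\{f_k(H^1_k)\}$, an integral against a measure of mass at most $M$. Inside these brackets $u$ stands for $u_{k-1}$. Put $\eta_k=h_k/\sqrt{\nu_k}\le\sqrt2$ and $\omega_k=\nu_k\eta_k^{2\rho}$. For $f\ge0$, lemma \ref{lem:w}(a) gives $\sum_kE_Q(I_k\nu_kf_k)\asymp\langle u^\rho f\rangle$. Also $h^2=\langle u\eta^2\rangle$. By Jensen's inequality,
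\begin{equation}\label{eq:omega}
\sum_kE_Q(I_k\omega_k)\asymp\langle(u\eta^2)^\rho\rangle\lesssim h^{2\rho}.
\end{equation}

\subsection{Bias}

For the proofs only, we repair the pilot where it is badly wrong. Let $\tilde p_k=\hat p_k$ at histories where $p_k(s)/4\le\hat p_k(s)\le4p_k(s)$ for both $s$, and $\tilde p_k=p_k$ elsewhere. A tilde marks quantities computed from $(\tilde p,\hat\lambda,\hat m,\hat b)$.

\begin{lemma}\label{lem:bias}
We have $\tilde W_k\asymp W_k$, $|\tilde\psi|\lesssim\bar YW$ and $|E_1\tilde\psi-E_Q(Y-\hat b_T)|\lesssim B(h,\delta,\epsilon)$. If $\rho>1/2$, then also $E_1|\tilde\psi-\psi|\lesssim h+\delta+\epsilon$.
\end{lemma}

\begin{proof}
\emph{Step 1: pointwise bounds.} Let $x(s)=p(s)/\tilde p(s)-1$, taken to be $0$ if $p(s)=0$. Let $\Delta=\hat\lambda-\lambda$ and
\[
\ell=\Delta-\rho\log\frac{1+x(1)}{1+x(0)} .
\]
Then $\ell=O(1)$ and $\logit\tilde g=\logit g+\ell$. We claim that
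\begin{equation}\label{eq:x}
|x(s)|\lesssim\frac{\nu_k}{\nu(s)}\min\{1,\eta\,a(s)^{-1/2}\}.
\end{equation}
Indeed, $\tilde p(s)\asymp p(s)$ gives $|x(s)|\lesssim\min\{1,h_kp(s)^{-1/2}\}$. This settles the case $s=1$, and the case $s=0$ with $\nu_k>1/2$. If $s=0$ and $\nu_k\le1/2$, use $|x(0)|\le2|p-\tilde p|\le2\min(\nu_k,2\nu_k\eta)$.

Combining \eqref{eq:x} with lemma \ref{lem:w}(a) gives
\begin{equation}\label{eq:gx}
\frac{\nu(s)}{\nu_k}\,g(s)x(s)^2\lesssim\omega,\qquad
g(s)|x(s)|\lesssim\begin{cases}\omega,&\rho\le1/2,\\ \nu_k\eta\,a(s)^{\rho-1/2},&\rho>1/2.\end{cases}
\end{equation}
Since $\ell$ is bounded, $|\log\{\tilde g(s)/g(s)\}|\lesssim g(1-s)|\ell|$. Therefore
\begin{equation}\label{eq:logw}
|\log(\tilde W_k/W_k)|\lesssim\sum_{j\le k}I_j\{|x_j(S_j)|+g_j(1-S_j)|\ell_j|\}.
\end{equation}
The terms with $j<T$ are $O(\nu_j)$ and the term with $j=T$ is $O(1)$. So $\tilde W_k\asymp W_k$, and \eqref{eq:psi2} gives $|\tilde\psi|\lesssim\bar YW$.

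\emph{Step 2: an exact expansion.} Let $m^\circ_k(s)=E_Q(Y-\hat b_T\mid H_k,T\ge k,S_k=s)$. Put $D^\circ=m^\circ(1)-m^\circ(0)$ and $e(s)=m^\circ(s)-\hat m(s)$, which are $O(1)$. The difference $m^\circ(s)-m(s)$ is a conditional $Q$-mean of $b_T-\hat b_T$. As $W\gtrsim1$ and $E_Q(b_T-\hat b_T)^2\le\epsilon^2$, we obtain
\begin{equation}\label{eq:e}
\langle u\,a(s)e(s)^2\rangle\lesssim\epsilon^2,\qquad s=0,1.
\end{equation}
Because $P_1$ and $Q$ differ only in their hazards, the following sum telescopes:
\[
\sum_kE_1\Big[I_k\Big\{\tilde W_km_k^\circ(S_k)-\tilde W_{k-1}\sum_sg_k(s)m_k^\circ(s)\Big\}\Big]=E_1\{\tilde W(Y-\hat b_T)\}-E_Q(Y-\hat b_T).
\]
Subtract the augmentation terms in \eqref{eq:psi} and average over $S_k$. Using $m^\circ(s)-\tilde z(s)=e(s)+\rho\tilde g(1-s)\{\hat m(s)-\hat m(1-s)\}$, we find
\begin{equation}\label{eq:exp}
E_1\tilde\psi-E_Q(Y-\hat b_T)=\sum_kE_Q\Big\{I_k\frac{\tilde W_{k-1}}{W_{k-1}}(r_k+r_k')\Big\},
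\end{equation}
where
\begin{align*}
r&=\big[\tilde g-g+\rho\tilde v\{x(1)-x(0)\}\big]D^\circ,\\
r'&=\sum_s\tilde g(s)x(s)e(s)-\rho\tilde v\{x(1)-x(0)\}\{e(1)-e(0)\}.
\end{align*}

\emph{Step 3: the term $r'$.} If $\rho\le1/2$, then $|r'|\lesssim\omega$ by \eqref{eq:gx}, and \eqref{eq:omega} bounds its contribution by $O(h^{2\rho})$. If $\rho>1/2$, then \eqref{eq:gx} and $g(s)\lesssim a(s)^\rho$ give $|r'|\lesssim\sum_s\nu_k\eta\,a(s)^{\rho-1/2}|e(s)|$. The contribution of each $s$ is at most a constant times
\[
\big\langle u^{1/2}\eta\,\{ua(s)\}^{\rho-1/2}|e(s)|\big\rangle\lesssim h\,\big\langle\{ua(s)e(s)^2\}^{2\rho-1}\big\rangle^{1/2}\lesssim h\epsilon^{2\rho-1}.
\]
Here we used the Cauchy--Schwarz inequality, $e(s)=O(1)$, Jensen's inequality and \eqref{eq:e}.

\emph{Step 4: the term $r$.} Taylor expansion gives $\tilde g-g=v\ell+O(v\ell^2)$, $\tilde v=v\{1+O(|\ell|)\}$ and $\ell=\Delta-\rho\{x(1)-x(0)\}+O\{x(0)^2+x(1)^2\}$. Hence
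\begin{equation}\label{eq:r}
r=v\Delta D^\circ+O\big[v\{\Delta^2+x(0)^2+x(1)^2\}\big].
\end{equation}
By \eqref{eq:gx} and \eqref{eq:omega}, the remainder contributes $O(\delta^2+h^{2\rho})$. By \eqref{eq:orth}, the leading term contributes
\begin{equation}\label{eq:lead}
\sum_kE_Q\{I_kv_k\Delta_k(D_k^\circ-D_k)\}+\sum_kE_Q\Big\{I_kv_k\Delta_kD^\circ_k\Big(\frac{\tilde W_{k-1}}{W_{k-1}}-1\Big)\Big\}.
\end{equation}
Under $Q$, the variables $I_k(S_k-g_k)(D^\circ_k-D_k)$ are distinct increments of the Doob martingale of $b_T-\hat b_T$. So $\sum_kE_Q\{I_kv_k(D_k^\circ-D_k)^2\}\le\epsilon^2$, and the first sum is at most $\delta\epsilon$ in absolute value.

For the second sum, \eqref{eq:logw} and the Cauchy--Schwarz inequality give
\[
I_k\Big(\frac{\tilde W_{k-1}}{W_{k-1}}-1\Big)^2\lesssim\sum_j\ind(T>j)\{x_j(0)^2/\nu_j+g_j\ell_j^2\}.
\]
The $Q$-mean of the right side is $\sum_jE_Q[I_j\{g_j(0)x_j(0)^2/\nu_j+v_j\ell_j^2\}]\lesssim h^{2\rho}+\delta^2$, by \eqref{eq:gx} and \eqref{eq:omega}. As $v_k\lesssim\nu_k$, the second sum is $O\{\delta(h^{2\rho}+\delta^2)^{1/2}\}=O(h^{2\rho}+\delta^2)$. This proves the bias bound.

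\emph{Step 5: convergence.} Let $\rho>1/2$ and $f_k=\sum_s|\hat m_k(s)-m_k(s)|$. We have $|\tilde p-p|\lesssim|x(s)|$ and $|\tilde g-g|\lesssim g(1-s)|\ell|$ for either $s$, and $|\tilde z(s)-z(s)|\lesssim|\ell|+f$. So \eqref{eq:psi2} and \eqref{eq:logw} give
\[
|\tilde\psi-\psi|\lesssim\bar YW\Big[|\hat b_T-b_T|+\sum_kI_k\{|x_k(S_k)|+g_k(1-S_k)(|\ell_k|+f_k)\}\Big].
\]
Taking expectations and averaging over $S_k$,
\[
E_1|\tilde\psi-\psi|\lesssim\epsilon+\sum_kE_Q\Big[I_k\Big\{\sum_sg(s)|x(s)|+v|\Delta|+vf\Big\}\Big].
\]
The three terms in the sum are at most constants times $\langle u^{1/2}\eta\rangle\lesssim h$, $\delta$, and $\sum_s\langle\{ua(s)\}^{1/2}|\hat m(s)-m(s)|\rangle\lesssim\epsilon$. For the last one we used $v\lesssim\nu_k\{a(0)a(1)\}^\rho$.
\end{proof}

\subsection{Trimming}

Let $\tau=h^2+1/n$ and $\Xi^2=\sum_kI_kh_k^2/p_k(S_k)$, so that $E_1\Xi^2\le2h^2$. For a small constant $c_0\le1/4$, call an active patient \emph{regular} if
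\[
G=\{\Xi\le c_0,\ d>\tau\}
\]
occurs. By lemma \ref{lem:w}(b) and Markov's inequality, $P_1(G^c)\lesssim\tau$. Let $\phi^\dagger$ be defined like $\hat\phi$, but with active-arm term $(R/\pi)\ind_G(\tilde\psi-\hat\xi_1)$. Unlike the $\hat\phi_i$, the $\phi^\dagger_i$ are independent.

\begin{lemma}\label{lem:trim}
For $\gamma=1$, and also for $\gamma=2$ when $\rho>1/2$,
\[
E\Big(\frac1n\sum_{i=1}^n|\hat\phi_i-\phi_i^\dagger|^\gamma\Big)\lesssim\tau^{1-\gamma(1-\rho)}.
\]
\end{lemma}

\begin{proof}
On $G$, each observed decision has $\hat p_k(S_k)/p_k(S_k)\in[1/4,4]$ and $|\hat p_k-p_k|\lesssim h_kp_k(S_k)^{1/2}$. For $k<T$ we even have $|\hat p_k-p_k|\lesssim h_k\{\nu_kp_k(0)\}^{1/2}$. This is because $|\hat p_k-p_k|\le2h_k\sqrt{\nu_k}$ and either $\nu_k\ge1/2$ or $p_k(0)\ge1/2$. By the Cauchy--Schwarz inequality, $|\log(\hat d/d)|\lesssim\Xi$ on $G$, with a constant that does not depend on $c_0$. We fix $c_0$ so that $\hat d\ge d/2$ on $G$.

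Let $N$ be the number of irregular active patients, so that $EN\lesssim n\tau$. Only three kinds of patient contribute to the sum.

\emph{Irregular and not flagged.} An unflagged patient of rank $j$ has $\hat d_{(j)}>j/(8\bar\nu n)$, and so $|\hat\psi-\hat\xi_1|\lesssim\bar Y(j/n)^{\rho-1}$. The expected contribution is at most a constant times
\[
E\Big\{\frac1n\sum_{j\le N}(j/n)^{-\gamma(1-\rho)}\Big\}\lesssim E\big\{(N/n)^{1-\gamma(1-\rho)}\big\}\lesssim\tau^{1-\gamma(1-\rho)}.
\]

\emph{Regular and flagged.} Here $|\tilde\psi-\hat\xi_1|\lesssim\bar Y\tau^{\rho-1}$, so it suffices to show $EJ\lesssim n\tau$. If $J=j>2N$, then at least $j/2$ regular patients have $\hat d\le j/(8\bar\nu n)$, and hence $d\le j/(4\bar\nu n)$. The number of active patients with the latter property is binomial, with mean at most $j/4$ by lemma \ref{lem:w}(b). By Chernoff's bound it reaches $j/2$ with probability at most $e^{-j/12}$. Thus $EJ\le2EN+\sum_jje^{-j/12}\lesssim n\tau$.

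\emph{Regular and not flagged.} Now $\hat\psi$ and $\tilde\psi$ differ only through visits $k\le T$ with $\tilde p_k\ne\hat p_k$. At such a visit the ratio condition fails for the decision $s'=1-S_k$ that was not taken. This forces $\max\{p(s'),\hat p(s')\}\le4h_k^2\le1/4$. If $s'=0$, it also forces $\nu_k\ge3/4$. By lemma \ref{lem:w}(a), each of $\tilde p(s')$, $\hat p(s')$, $\tilde g(s')$ and $\hat g(s')$ is $O(\omega_k)$, while the four complementary probabilities are bounded away from zero. So the logarithm of the $k$th weight factor and the values $z_k(s)$ change by $O(\omega_k)$. Since $\sum_k\omega_k\lesssim1$, \eqref{eq:psi2} gives
\[
|\hat\psi-\tilde\psi|\lesssim\bar YW\sum_kI_k\omega_k\quad\text{on }G.
\]
As $W\lesssim\tau^{\rho-1}$ on $G$, \eqref{eq:omega} yields $E_1(\ind_G|\hat\psi-\tilde\psi|^\gamma)\lesssim\tau^{(\gamma-1)(\rho-1)}h^{2\rho}\le\tau^{1-\gamma(1-\rho)}$.
\end{proof}

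\subsection{Proofs of theorems \ref{thm:upper} and \ref{thm:iff}(a)}

Recall that $\mu=E_Q(Y-\hat b_T)-E_0(Y-\hat b_T)$. Since $\pi$ is known,
\[
E\phi^\dagger-\mu=E_1\tilde\psi-E_Q(Y-\hat b_T)-E_1\{\ind_{G^c}(\tilde\psi-\hat\xi_1)\}.
\]
By lemmas \ref{lem:bias} and \ref{lem:w}(b), this is $O(B+\tau^\rho)$. Next,
\[
E(\phi^\dagger)^2\lesssim1+E_1\{d^{-1}d^{2\rho-1}\ind(d>\tau)\}\lesssim1+\tau^{2\rho-1}.
\]
As $n^{-1/2}\le\tau^{1/2}$, the standard deviation of $n^{-1}\sum_i\phi_i^\dagger$ is $O(n^{-1/2}+\tau^\rho)$. Adding lemma \ref{lem:trim} and using $\tau^\rho\le h^{2\rho}+n^{-\rho}$ proves theorem \ref{thm:upper}.

Under the conditions of theorem \ref{thm:iff}(a), $B+\tau^\rho=o(n^{-1/2})$. Hence
\[
\hat\mu-\mu=n^{-1}\sum_i(\phi_i^\dagger-E\phi^\dagger)+o_P(n^{-1/2}).
\]
By lemmas \ref{lem:bias} and \ref{lem:w}(b), $E|\phi^\dagger-\phi|\to0$, and both variables have bounded moments of order $\min\{3,1/(1-\rho)\}>2$. So $E(\phi^\dagger-\phi)^2\to0$, which gives \eqref{eq:al}. Together with lemma \ref{lem:trim} for $\gamma=2$, it also gives $n^{-1}\sum_i(\hat\phi_i-\phi_i)^2\to0$ in probability. The moment bound then yields $\hat\sigma^2-\sigma^2\to0$ in probability, and Lyapunov's theorem completes the proof. \qed

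\subsection{Influence function}

We prove theorem \ref{thm:eif}. The summands in \eqref{eq:psi} have conditional mean zero, so $E_1(\psi\mid C)=\xi_1$ and $E\phi=\mu$. The variance bound is lemma \ref{lem:w}.

Consider submodels $P_\theta$ through the true law $P$, built as follows. Multiply the law of $C$, the active-arm law given $C$, and the control law given $(C,T)$, each by $1+\theta$ times a bounded, conditionally centred function. Replace $\lambda_k$ by $\lambda_k+\theta\dot\lambda_k(C)$, with $\dot\lambda_k$ bounded. The control law of $T$ given $C$ then follows from \eqref{eq:cal}.

The nuisance functions of $P$ may serve as a pilot for $P_\theta$. For small $\theta$ no repair is needed, and $x(s)$, $\Delta$, $e(s)$, $D^\circ-D$ and $\tilde W_k/W_k-1$ are all uniformly $O(\theta)$. This holds because every conditional probability in (A3) and \eqref{eq:b} changes by a factor $1+O(\theta)$. By \eqref{eq:exp}, \eqref{eq:r} and \eqref{eq:lead}, $E_\theta\phi-\mu(P_\theta)=O(\theta^2)$. Hence the derivative of $\mu(P_\theta)$ at zero is the covariance of $\phi$ with the score, and $\phi-\mu$ is a gradient.

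The Jacobian of $(\lambda_k)_k\mapsto\{Q(T=k\mid C)\}_k$ is triangular, with diagonal entries $E_Q(I_kv_k\mid C)>0$. On any set of values of $C$ where these entries are bounded away from zero, bounded $\dot\lambda_k$ therefore generate every bounded score for $T$ given $(C,R=0)$. Such sets exhaust the range of $C$. The closed span of the scores thus consists of all centred square-integrable functions whose conditional mean given $(R,C)$ does not depend on $R$. It contains $\phi-\mu$, since $E(\phi\mid R,C)=\xi_1-\xi_0$. \qed

\section{Lower bounds}\label{app:low}

It suffices to treat $K=1$. For $K>1$, take $p_k=0$, $\lambda_k=(1-\rho)\log\nu_k$ and $L_k$ constant for $k\ge2$. Then $b_k=0$ and $m_k(0)=m_1(0)$ for $k\ge2$, so $\phi$ is unchanged and the squared outcome error grows by a factor at most $M$. We write $S=S_1$ and take $\pi=1/2$. In the control arm $L$ is constant and, unless stated otherwise, $Y=0$. The letter $c$ denotes a sufficiently small positive constant. Each term of the rate may be bounded separately, with its own pilot.

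\subsection{Mixtures}

We use mixtures of random perturbations, as in \cite{rtlv,bkw}. Let $X$ be uniform on $\{1,\dots,2N\}$, and let it be a component of $C$ or of $L$. A \emph{hypothesis} specifies parameter values for two types, $+$ and $-$, and assigns each type to $N$ values of $X$. The value of $\mu$ does not depend on the assignment, which we draw uniformly at random.

Let $N\to\infty$ with $n$ fixed. With probability tending to one all sampled values of $X$ are distinct, and their types become independent fair signs. The law of the sample is therefore within $o(1)$ in total variation of a sample from the \emph{averaged law}, in which the type is redrawn for every patient. Suppose two hypotheses have the same averaged law. Then the worst-case mean absolute error of any estimator is at least half the \emph{gap} between their values of $\mu$. The pilots below depend on neither $X$ nor $N$.

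\subsection{Errors in the switching probabilities, $\rho<1$}\label{app:A}

Let $C$ be constant, $L=(Z,X)$ with $Z$ an independent fair binary variable, and $\lambda=0$. In the active arm, let $S\neq Z$ with probability $a$. Let $Y=0$ if $S=Z$, and let $Y$ be Bernoulli($\beta$) otherwise. The pair $(a,\beta)$ may depend on the type. By symmetry in $Z$, half of the control patients switch and $b=0$. Moreover,
\[
\mu=E\{F(a)\beta\},\qquad F(a)=\frac{a^\rho}{a^\rho+(1-a)^\rho}.
\]
The averaged law depends only on $E(a)$ and $E(a\beta)$. As pilot we take the nuisance functions for $(a,\beta)\equiv(a_0,1)$.

\emph{The term $h^{2\rho}$.} Let $a_0=ch^2$ and $\beta=1$. Compare $a\equiv a_0$ with $a=a_0\pm a_0$. The squared Hellinger error is at most $2a_0$ and the other errors vanish. The gap is $F(a_0)-F(2a_0)/2$. As $a_0\to0$ this is asymptotic to $(1-2^{\rho-1})a_0^\rho$, so it is of order $h^{2\rho}$.

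\emph{The term $h\epsilon^{2\rho-1}$, for $\rho>1/2$.} We may assume $\epsilon>h>0$, since otherwise the term is at most $h^{2\rho}$. Let $a_0=c\epsilon^2$ and $\zeta=ch\epsilon<a_0$. The first hypothesis has $(a,\beta)\equiv(a_0,(a_0+\zeta)/(2a_0))$. The second has $(a_0+\zeta,1)$ for type $+$ and $(a_0-\zeta,0)$ for type $-$. Their averaged laws agree. The squared Hellinger error is at most $2\zeta^2/a_0=2ch^2$, and the squared outcome error is at most $a_0$. Since $\{F(a)/a\}'\sim(\rho-1)a^{\rho-2}$ as $a\to0$, the gap is
\[
\frac{a_0+\zeta}2\Big\{\frac{F(a_0)}{a_0}-\frac{F(a_0+\zeta)}{a_0+\zeta}\Big\}\asymp\zeta a_0^{\rho-1}\asymp h\epsilon^{2\rho-1}.
\]
For $\rho\le1/2$ the corresponding term is $h\le h^{2\rho}$.

\emph{The term $n^{-\rho}$, for $\rho<1/2$.} If $h\ge n^{-1/2}/2$, it is covered by $h^{2\rho}$. Otherwise $\epsilon\ge n^{-1/2}/2$. Take $a\equiv a_0=c/n$, and compare $\beta\equiv0$ with $\beta\equiv1$. The squared outcome error is at most $a_0\le\epsilon^2$. The two laws of the sample coincide on the event that $S=Z$ for all active patients, which has probability at least $1-c$. The gap is $F(a_0)\asymp n^{-\rho}$.

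\subsection{Errors in the switching probabilities, $\rho=1$}

Let $C$ be constant and $\lambda=\hat\lambda=1$. Then $g=g(p)=\mathrm{e}p/y$ with $y=1+(\mathrm{e}-1)p$, and $g''$ is negative and bounded away from zero. Let $\zeta=ch$.

\emph{The term $h^2$.} The function $v(p)=g(p)\{1-g(p)\}$ is a positive multiple of $(y-1)(\mathrm{e}-y)/y^2$. Its second derivative has the sign of $(\mathrm{e}+1)y-3\mathrm{e}$, which changes inside $0<p<1$. By the intermediate value theorem, there is a $p_*$ in a fixed compact subset of $(0,1)$ with $v(p_*+\zeta)+v(p_*-\zeta)=2v(p_*)$.

Let $L=(Z,X)$ as above and $Y=\ind(S\ne Z)$. Under hypothesis $j\in\{0,1\}$, let $p=p_*\pm\zeta$ when $Z=j$, and $p=p_*$ otherwise. The two hypotheses have the same control arm and the same averaged law, and $b=0$ in both. Take $\hat p=p_*$ and the common exact values of $m$ and $b$. The Hellinger error is $O(\zeta)$, and the gap is $g(p_*)-\{g(p_*+\zeta)+g(p_*-\zeta)\}/2\asymp h^2$.

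\emph{The term $h\epsilon$.} Let $L=X$, $p=\frac12\pm\zeta$ and $\beta=c\epsilon$. Under the first hypothesis $Y$ is Bernoulli$(\frac12\pm\beta)$, whatever $S$. Under the second it is Bernoulli$\{\frac12+2\zeta\beta(2S-1)\}$, whatever the type. In both averaged laws $S$ is fair in the active arm, $P_1(S=1,Y=1)=\frac14+\zeta\beta$ and $P_1(S=0,Y=1)=\frac14-\zeta\beta$. The control arms agree as well. The pilot $\hat p=\hat m=\frac12$, $\hat b=0$ has errors $O(\zeta)$ and $O(\beta)$. The gap is $2\zeta\beta\{2E(g)-1\}\asymp h\epsilon$, because $E(g)$ is close to $\expit(1)>\frac12$.

\subsection{Errors in the between-arm shift}

Let $C=X$ and $L=Z\in\{0,1\}$. In the active arm, let $S\ne Z$ with probability $1/4$ and let $Y=\ind(S\ne Z)$. Hypothesis $(l,w)$ has $\lambda=\pm l$ and $P_1(Z=0\mid C)=(1\pm w)/2$. Changing the type amounts to replacing $(Z,S)$ by $(1-Z,1-S)$. In the averaged law, $Z$ is therefore fair in the active arm and $S$ is fair in the control arm. All these hypotheses thus have the same averaged law. With $\alpha=\rho\log3$,
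\[
\mu(l,w)=\frac{1+w}2\expit(l-\alpha)+\frac{1-w}2\expit(-l-\alpha),\qquad
b=\pm\frac{(1+w)V_0-(1-w)V_1}{(1+w)V_0+(1-w)V_1},
\]
where $V_0=\expit'(l-\alpha)$ and $V_1=\expit'(l+\alpha)$. So $b=0$ at $w_l=(V_1-V_0)/(V_1+V_0)$, and $b=O(|w-w_l|)$ for small $l$ and $w$. Take as pilot the nuisance functions of hypothesis $(0,0)$. Its three errors are $0$, at most $l$, and $O(|w-w_l|)$. Let $l=c\delta$.

\emph{The term $\delta^2$.} Direct substitution gives
\[
\mu(l,w_l)=\frac{1+e^{-\alpha}\cosh l}{2(1+\cosh\alpha\cosh l)}.
\]
Its derivative with respect to $\cosh l$ is $-\sinh\alpha/\{2(1+\cosh\alpha\cosh l)^2\}<0$. The gap between $(0,0)$ and $(l,w_l)$ is therefore of order $\delta^2$.

\emph{The term $\delta\epsilon$.} Since $\partial\mu/\partial w\asymp l$, the gap between $(l,w_l)$ and $(l,w_l+c\epsilon)$ is of order $\delta\epsilon$.

\subsection{Proofs of theorems \ref{thm:lower} and \ref{thm:iff}(b)}

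Only the term $n^{-1/2}$ remains. Fix an active arm and use its exact nuisance functions as the pilot. Let the control outcome be Bernoulli with mean $\frac12$ or $\frac12+cn^{-1/2}$. The errors $h,\delta,\epsilon$ vanish in both cases and the two samples have Kullback--Leibler divergence $O(c^2)$. Le Cam's two-point bound then completes the proof of theorem \ref{thm:lower}.

For theorem \ref{thm:iff}(b), note that in all the constructions for the terms of $B$ and for $n^{-\rho}$, we have $\xi_1=\mu+O(\epsilon_n)$ and $\xi_0=O(\epsilon_n)$, and the gap tends to zero. Taking $\hat\xi_0=0$ and $\hat\xi_1$ equal to either value of $\mu$ therefore gives admissible sequences.

Suppose $\rho>1/2$ and $\sqrt n\,B(h_n,\delta_n,\epsilon_n)$ is bounded away from zero along a subsequence. Choosing $N$ large, we obtain two mixtures with total variation distance tending to zero and gap at least $c'n^{-1/2}$. Since \eqref{eq:al} is assumed along every admissible sequence, it holds uniformly over their components. By the moment bound on $\phi$ and the central limit theorem, $\tilde\mu$ falls on the correct side of the midpoint of the two values of $\mu$ with lower limiting probability greater than $1/2$ under each mixture. This is impossible when their distance tends to zero.

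Finally let $\rho\le1/2$, and use the pair $a\equiv c/n$, $\beta\in\{0,1\}$ of appendix \ref{app:A}. On the event that $S=Z$ for all active patients, $\psi=(1-\rho W)F(a)\beta$ with $W=\{1-F(a)\}/(1-a)\to1$. On this event, therefore,
\[
n^{-1}\sum_i\phi_i=\{1-\rho+o_P(1)\}F(a)\beta .
\]
The event has probability at least $1-c$, and the two laws of the sample coincide on it. Since $F(a)\gtrsim n^{-1/2}$, no estimator can be within $o_P(n^{-1/2})$ of this average for both values of $\beta$. \qed

\end{appendices}
\end{document}
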